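\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\In}{In}
\newcommand{\JJ}{\mathcal{J}_{<}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lt}[1]{\lfloor #1\rfloor}

\title{From monomials to words to tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernandes, Green and Mandel determined when the pre-image of a monomial ideal in the free algebra has a finite Gr\"obner basis for the lexicographic extension of a commutative term order. We remove the restriction on the order. A finite basis exists for some term order exactly when the letters carry a tournament satisfying two explicit conditions, and this tournament may be forced to contain cycles. Existence can be decided in polynomial time for monomials of degree at most three, although the lexicographic version is NP-complete in degree two. It is NP-complete in degree four. For binomial ideals the same question is undecidable.
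\end{abstract}

\section{Introduction}

Every ideal of a polynomial ring has a finite Gr\"obner basis. This can fail when the quotient ring is presented as a quotient of a free algebra, with the commutators among the relations, and whether it fails depends on how words are ordered. This paper studies that dependence over all term orders.

Let $X$ be a finite alphabet and $K$ a field. We write $[X]$ for the free commutative monoid of \emph{monomials} and $X^*$ for the free monoid of \emph{words}. The canonical map $X^*\to[X]$ and its linear extension $K\langle X\rangle\to K[X]$ are both called $\pi$. A \emph{term order} on either monoid is a well-order preserved by multiplication on both sides. Throughout, $\mathfrak a$ is an ideal of $K[X]$ and $J=\pi^{-1}(\mathfrak a)$.

\begin{problem}\label{given}
Given $\mathfrak a$ and a term order on $X^*$, does $J$ have a finite Gr\"obner basis?
\end{problem}

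\begin{problem}\label{some}
Given $\mathfrak a$, does $J$ have a finite Gr\"obner basis for some term order on $X^*$?
\end{problem}

A term order $<$ on $X^*$ \emph{lifts} a term order $\prec$ on $[X]$ if $\pi(u)\prec\pi(v)$ implies $u<v$. Eisenbud, Peeva and Sturmfels \cite{EPS} used the \emph{lexicographic extension}, the lift that breaks ties lexicographically, and obtained finite bases after a generic change of variables. Fernandes, Green and Mandel \cite[Theorems 1 and 9]{FGM} found the exact condition in the given variables. If $M$ is the minimal generating set of the initial ideal of $\mathfrak a$, the lexicographic extension gives a finite basis if and only if the letters are ordered so that
\begin{quote}
$(*)$ whenever $x$ lies strictly between two letters of some $w\in M$, it is the first or last letter of some $s\in M$ which, with $x$ erased, divides $w$.
\end{quote}
They call such an ordering \emph{cool}, and they prove that its existence is NP-complete, already for quadratic monomials. Arbitrary term orders were studied for $\mathfrak a=0$ by Hermiller, Kramer and Laubenbacher \cite{HKL} and by Hermiller and McCammond \cite{HM}; the latter paper shows that the commutator ideal has exactly $|X|!$ finite reduced Gr\"obner bases.

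To state the general criterion, fix a term order $<$ on $X^*$. Let $\sigma(m)$ be the least word in $\pi^{-1}(m)$, and call these words \emph{sorted}. For distinct letters write $x\to y$ if $xy<yx$. This defines the \emph{tournament of} $<$, which need not be transitive. In any tournament on $X$, the two \emph{sides} of $x$ are
\[
L_x=\{a\mid a\to x\},\qquad R_x=\{b\mid x\to b\}.
\]
For an ideal $I$ of $[X]$, put
\[
I_x=\{m\mid mx^k\in I\text{ for some }k\},\qquad I_{xy}=(I_x)_y=I_{yx}.
\]
Generators of $I_x$ are obtained by erasing $x$ from generators of $I$. We call a tournament \emph{cool} for $I$ if:
\begin{itemize}
\item[(C1)] for every $x$, each minimal generator of $I_x$ lies in $[L_x]$ or in $[R_x]$;
\item[(C2)] whenever $x\to y\to z\to x$, we have $z\in I_{xy}$.
\end{itemize}

\begin{theorem}\label{main}
Let $\mathfrak a$ be spanned by an ideal $I$ of $[X]$.
\begin{itemize}
\item[a)] $J$ has a finite Gr\"obner basis for a term order $<$ if and only if the tournament of $<$ is cool for $I$ and
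\begin{itemize}
\item[\rm(C3)] for every $x$ and all sorted $u\in L_x^*$, $v\in R_x^*$ with $\pi(uv)\notin I_x$, the word $ux^nv$ is sorted for some $n\ge1$.
\end{itemize}
\item[b)] $J$ has a finite Gr\"obner basis for some term order if and only if $I$ has a cool tournament.
\end{itemize}
Both statements hold for arbitrary $\mathfrak a$, with $I$ its initial ideal for $\prec$, if term orders are required to lift $\prec$.
\end{theorem}

For a transitive tournament, (C2) and (C3) are automatic and (C1) is $(*)$. For $\mathfrak a=0$, the cool tournaments are the transitive ones. Thus both finiteness theorems quoted above are special cases. Cycles give new finite bases: Example~\ref{four} is an ideal on four letters with a cool tournament and no cool ordering. Theorem~\ref{main} is proved in Sections~\ref{sec:gb}--\ref{sec:cool}.

Admitting all term orders also moves the boundary of tractability, which we locate in Section~\ref{sec:find}.

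\begin{theorem}\label{complexity}
For $\mathfrak a$ given by a finite generating set $M$ of monomials, with exponents in binary, Problem~\ref{some} is:
\begin{itemize}
\item[a)] solvable in polynomial time if $M$ contains no monomial $x^iy^j$ with $x\ne y$ and $i,j\ge2$ (in particular, if all degrees are at most $3$), and also if $\dim K[X]/\mathfrak a\le1$;
\item[b)] NP-complete in general, and even for degree at most $4$ and dimension~$2$.
\end{itemize}
\end{theorem}

One would like an effective answer to Problem~\ref{some} with no hypothesis on either the ideal or the order. Section~\ref{sec:binomial} shows that there is none.

\begin{theorem}\label{undecidable}
Over any field, Problem~\ref{some} is undecidable for homogeneous ideals with $\dim K[X]/\mathfrak a=1$ that are generated by monomials and differences of monomials of degree at most $6$. The positive instances are not even recursively enumerable.
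\end{theorem}

\section{From Gr\"obner bases to words}\label{sec:gb}

The initial terms of the members of $J$ form an ideal $\In(J)$ of $X^*$. The words outside it are a basis of $K\langle X\rangle/J$, and $J$ has a finite Gr\"obner basis exactly when $\In(J)$ is finitely generated. Because term orders are total, a common prefix or suffix can be cancelled from any inequality.

Given $<$ and an ideal $I$ of $[X]$, call a word $w$ \emph{normal} if it is sorted and $\pi(w)\notin I$. Factors of sorted words are sorted, so factors of normal words are normal. Hence the words that are not normal form an ideal $\JJ(I)$ of $X^*$.

\begin{proposition}\label{initial}
Suppose that $\mathfrak a$ is spanned by $I$, or that $<$ lifts $\prec$ and $I$ is the initial ideal of $\mathfrak a$ for $\prec$. Then $\In(J)=\JJ(I)$.
\end{proposition}
\begin{proof}
An unsorted word $w$ is the initial term of $w-\sigma\pi(w)\in J$. Let $m\in I$. In the first case $\sigma(m)\in J$. In the second, $m$ is the initial term of some $f\in\mathfrak a$, and applying $\sigma$ to each monomial of $f$ gives a member of $J$ with initial term $\sigma(m)$. So every word outside $\In(J)$ is normal. These words span the quotient, while the normal words are linearly independent in it. The two sets therefore coincide.
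\end{proof}

The next observation concerns only the commutator ideal; compare \cite{HKL,HM}.

\begin{lemma}\label{consecutive}
In a sorted word, the occurrences of each letter are consecutive.
\end{lemma}
\begin{proof}
Otherwise there is a factor $xvx$ with $v$ nonempty and free of $x$. Then $xv$ and $vx$ are different sorted words with the same image in $[X]$.
\end{proof}

\begin{lemma}\label{glue}
Let $\mathcal J$ be an ideal of $X^*$ generated by words of length at most $N$. If $ux^N$ and $x^Nv$ lie outside $\mathcal J$, so does $ux^Nv$.
\end{lemma}
\begin{proof}
A factor of $ux^Nv$ of length at most $N$ is a factor of $ux^N$ or of $x^Nv$.
\end{proof}

\section{When $\JJ(I)$ is finitely generated}\label{sec:fg}

Fix a term order and its tournament. Say that $x$ is \emph{settled} in a word if the word belongs to $L_x^*x^*R_x^*$. If $x$ is settled in $\sigma(m_1x^km_2)$, where $m_1\in[L_x]$ and $m_2\in[R_x]$, then
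\begin{equation}\label{split}
\sigma(m_1x^km_2)=\sigma(m_1)\,x^k\,\sigma(m_2),
\end{equation}
since factors of sorted words are sorted. By Proposition~\ref{initial}, the following result contains Theorem~\ref{main}(a).

\begin{theorem}\label{fg}
For an ideal $I$ of $[X]$, the following are equivalent:
\begin{itemize}
\item[i)] $\JJ(I)$ is finitely generated.
\item[ii)] {\rm(C1)} holds, and there is an $N$ such that any letter occurring at least $N$ times in a normal word is settled in it.
\item[iii)] {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold.
\end{itemize}
\end{theorem}
\begin{proof}
We always take $N$ positive and at least as large as every exponent in the minimal generators of $I$. Then $m\in I_x$ if and only if $mx^N\in I$.

(i) implies (ii): Let $N$ also bound the lengths of the minimal generators of $\JJ(I)$. Suppose that $x$ occurs at least $N$ times in a normal word and is not settled. By Lemma~\ref{consecutive} and left--right symmetry, we may assume that the word has a factor $bux^N$ with $x\to b$. The word $x^Nb$ is sorted and its image is not in $I$, so it is normal. By Lemma~\ref{glue}, $bux^Nb$ is normal, contradicting Lemma~\ref{consecutive}.

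Now suppose that $m_1m_2$ is a minimal generator of $I_x$, with $1\ne m_1\in[L_x]$ and $1\ne m_2\in[R_x]$. Then $\sigma(m_1x^N)$ and $\sigma(x^Nm_2)$ are normal. By what was just proved, they equal $\sigma(m_1)x^N$ and $x^N\sigma(m_2)$. Lemma~\ref{glue} makes $\sigma(m_1)x^N\sigma(m_2)$ normal, although its image is in $I$. So (C1) holds.

(ii) implies (i): We show that no letter occurs more than $N+1$ times in a minimal generator $w$ of $\JJ(I)$. Suppose that $x$ does. Deleting either end letter of $w$ leaves a normal word in which $x$ is settled. These two factors share an occurrence of $x$, so $w=ux^kv$ with $u\in L_x^*$ and $v\in R_x^*$. The proper factors $ux^N$ and $x^Nv$ are normal. Hence $u,v$ are sorted and $\pi(u),\pi(v)\notin I_x$. By (C1), $\pi(uv)\notin I_x$, so $\pi(w)\notin I$. Thus $\sigma\pi(w)$ is normal, $x$ is settled in it, and it equals $w$ by \eqref{split}. This is a contradiction.

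(ii) implies (iii): If $x\to y\to z\to x$ and $z\notin I_{xy}$, then both $x$ and $y$ are settled in $\sigma(x^Ny^Nz)$. This places $x$ before $y$, $y$ before $z$, and $z$ before $x$, which is impossible. So (C2) holds, and \eqref{split} gives (C3) with $n=N$.

(iii) implies (ii): Suppose that no $N$ works. By Lemma~\ref{consecutive} and left--right symmetry, we may assume that there are letters $x\to b$, a set $Z\subseteq X\setminus\{x\}$, and normal words
\[
b\,u_j\,x^{k_j}\qquad\text{with } u_j\in Z^*,\quad k_j\to\infty.
\]
Among all such data, choose one with $|Z|$ minimum. Then $Z\subseteq L_x$: we can cut each word so that it starts with its last letter from $R_x$, and pass to a subsequence on which that letter is constant.

Suppose that the lengths of the $u_j$ are unbounded. Along a subsequence, some $y\in Z$ occurs $l_j$ times in $u_j$, with $l_j\to\infty$. Then $b\notin I_{xy}$. As $y\to x\to b$, condition (C2) gives $y\to b$. By Lemma~\ref{consecutive}, our words have prefixes $bu_j'y^{l_j}$ with $u_j'\in(Z\setminus\{y\})^*$, against the choice of $Z$.

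So some word $u$ equals $u_j$ for infinitely many $j$, and $bux^k$ is normal for every $k$. In particular, $u$ is sorted and $\pi(ub)\notin I_x$. By (C3), $ux^nb$ is sorted for some $n\ge1$. But $bux^n$ is a different sorted word with the same image.
\end{proof}

Here is how $(*)$ is recovered. If the tournament is transitive, the sorted words are the increasing ones, so (C2) and (C3) hold. Let $M$ be the minimal generating set of $I$. Condition (C1) asks, for each $w\in M$ and each $x$, for an $s\in M$ which, with $x$ erased, divides $w$ and lies on one side of $x$. We can take $s=w$ unless $w$ has letters on both sides of $x$. In that case $s\ne w$, so $s$ must contain $x$, as its first or last letter.

\section{Cool tournaments}\label{sec:cool}

Condition (C3) can always be met by choosing the order well. Fix a tournament and a term order $\prec$ on $[X]$. An \emph{inversion} of a word $c_1\cdots c_k$ is a pair $i<j$ with $c_j\to c_i$. The \emph{inversion order} compares words first by their images under $\prec$, then by their numbers of inversions, and finally lexicographically, for any fixed ordering of the letters.

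\begin{proposition}\label{inversion}
The inversion order is a term order that lifts $\prec$, has the given tournament, and satisfies {\rm(C3)} for every $I$.
\end{proposition}
\begin{proof}
The fibres of $\pi$ are finite, so we have a well-order. The number of inversions of $puq$ that do not lie within $u$ depends only on $p$, $q$ and $\pi(u)$. Hence multiplication preserves the order. The statements about $\prec$ and the tournament are clear.

Let $u\in L_x^*$ and $v\in R_x^*$ be sorted, and let $n$ exceed the number of inversions of $uv$. Then $ux^nv$ has fewer than $n$ inversions, and therefore so does $\sigma\pi(ux^nv)$. The $n$ occurrences of $x$ in the latter word are consecutive, so $x$ is settled in it. By \eqref{split}, it equals $ux^nv$.
\end{proof}

This completes the proof of Theorem~\ref{main}. Over a computable field, the finitely many initial ideals of $\mathfrak a$ can be listed \cite{MR}. So for arbitrary $\mathfrak a$ one can decide whether some lift of some commutative term order gives a finite basis.

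\begin{example}\label{four}
Let $I$ be generated by $abc$, $abd$, $acd$, $bcd$, $a^2b$, $b^2c$, $c^2a$. Then
\begin{align*}
I_d&=\langle ab,ac,bc\rangle, & I_a&=\langle b,c^2,cd\rangle,\\
I_b&=\langle c,a^2,ad\rangle, & I_c&=\langle a,b^2,bd\rangle.
\end{align*}
By (C1), $d$ is a source or a sink; reversing all arcs if needed, let it be a source. Then (C1) forces $c\to a$, $a\to b$ and $b\to c$, so no ordering is cool. The tournament just found is cool, since $I_{ab}=I_{bc}=I_{ca}=[X]$. For its inversion order, $\JJ(I)$ is generated by the fifteen words
\begin{gather*}
ad,\ bd,\ cd,\ ba,\ cb,\ ac,\\
a^2b,\ b^2c,\ c^2a,\ abc,\ bca,\ cab,\ dab,\ dbc,\ dca.
\end{gather*}
\end{example}

Inversion orders also come with a degree bound.

\begin{corollary}
Let $n=|X|$, and let $D\ge1$ bound the exponents in the minimal generators of $I$. For the inversion order of a cool tournament, no letter occurs more than $n^2D^2+1$ times in a minimal generator of $\JJ(I)$.
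\end{corollary}
\begin{proof}
Let $m\notin I$, and call a letter \emph{heavy} if its exponent in $m$ is at least $D$. By (C2), no directed triangle on the letters of $m$ has two heavy vertices. So $\to$ orders the heavy letters linearly, and those pointing to any given letter of $m$ form an initial segment. We can therefore arrange $m$ as a word in which no inversion involves a heavy letter. It follows that $\sigma(m)$ has fewer than $n^2D^2$ inversions. By Lemma~\ref{consecutive}, Theorem~\ref{fg}(ii) holds with $N=n^2D^2$, and the proof that (ii) implies (i) gives the bound.
\end{proof}

The ideals for which every ordering is cool are described in \cite[Theorem 16]{FGM}. The analogue for all term orders is as follows.

\begin{theorem}\label{every}
$\JJ(I)$ is finitely generated for every term order if and only if, for each $x$, at most one letter other than $x$ lies outside $I_x$.
\end{theorem}
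\begin{proof}
Assume the condition. Each minimal generator of $I_x$ involves at most one letter, which gives (C1). If $z\notin I_{xy}$, then $y,z\notin I_x$; this gives (C2). In (C3), one of $u,v$ is empty and the other is a power of a letter, so $uxv$ is sorted.

Conversely, let $a,b,x$ be distinct, with $a,b\notin I_x$. Take a tournament with $a\to x\to b\to a$. Modify its inversion order by inserting, right after the comparison of images, a comparison of the numbers of inversions between $a$ and $b$. This is a term order with the same tournament. For every $n$, the words $ax^n$ and $x^nb$ are normal, while $bax^n<ax^nb$. So all the words $ax^nb$ are minimal generators of $\JJ(I)$.
\end{proof}

For $X=\{a,b,x\}$ and $I=\langle a^2,b^2\rangle$, the tournament in this proof is cool. Thus (C3) cannot be dropped from Theorem~\ref{main}(a).

\section{Finding cool tournaments is easy up to degree three}\label{sec:find}

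Let $M$ generate $I$. The minimal generators of the ideals $I_x$ and $I_{xy}$ can be computed in polynomial time, so the existence of a cool tournament is in NP.

Join two letters of $X\setminus\{x\}$ if they occur together in a minimal generator of $I_x$, and call the connected components the \emph{blocks at} $x$. If $a\ne b$ lie in the same block at $x$, the pairs $\{x,a\}$ and $\{x,b\}$ are \emph{linked at} $x$. Condition (C1) says that two pairs linked at $x$ both enter or both leave $x$. This is a linear system over $\mathbb F_2$, with one unknown for each pair, so it can be solved in polynomial time. Chains of links partition the pairs into \emph{classes}, and reversing all arcs of a class preserves (C1).

We will use these reversals to obtain (C2). The argument adapts the forcing classes and triangle lemma for comparability graphs \cite{Ga,Go}, and the lexicographic orientation method of Hell and Huang \cite{HH}. Call a set $Z$ of letters \emph{free} if $I\cap[Z]=\emptyset$.

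\begin{lemma}\label{triangle}
In a tournament satisfying {\rm(C1)}, let $\{x,y,z\}$ be a directed triangle with $z\notin I_{xy}$. Then $z$ has the same block $B$ at $x$ and at $y$. If $z'\in B$ and one of $\{x,z'\}$, $\{y,z'\}$ is free, then $\{x,y,z'\}$ is free.
\end{lemma}
\begin{proof}
Let $B$ be the block of $z$ at $x$. It does not contain $y$, which is on the other side of $x$. Each minimal generator of $I_x$ either lies in $[B]$ or has no letter in $B$. Erasing $y$ does not change those of the first kind, and it turns none of the second kind into $1$, because $z\notin I_{xy}$. So $I_x$ and $I_{xy}$ have the same minimal generators with a letter in $B$. Hence $B$ is also the component of $z$ defined by the minimal generators of $I_{xy}$, a description symmetric in $x$ and $y$.

If $\{x,y,z'\}$ is not free, a positive power of $z'$ is a minimal generator of $I_{xy}$. It then lies in $I_x$ and in $I_y$, so neither pair is free.
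\end{proof}

\begin{proposition}\label{repair}
Suppose that $M$ contains no monomial $x^iy^j$ with $x\ne y$ and $i,j\ge2$. If some tournament satisfies {\rm(C1)}, then some tournament is cool.
\end{proposition}
\begin{proof}
By hypothesis,
\begin{equation}\label{visible}
\text{if $\{x,a\}$ is not free, then $a\in I_x$ or $x\in I_a$.}
\end{equation}
If $\{x,a\}$ has a link at $x$, then $a$ properly divides a minimal generator of $I_x$, so $a\notin I_x$. Thus a pair with links at both ends is free. In a shortest chain of links, consecutive links are at different letters. So two free pairs in one class are joined by a chain of free pairs. Also, a class without free pairs is either a single pair or consists of the pairs $\{x,b\}$, with $b$ ranging over one block at $x$.

Number the letters. By reversing classes, we can arrange the following.
\begin{itemize}
\item[(R1)] If a class has free pairs, the least letter occurring in them is the tail of one of them.
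\item[(R2)] If $\{x,b\}$ is in a class without free pairs and $b\notin I_x$, then $x\to b$.
\end{itemize}
For (R2) we use \eqref{visible} and the description of such classes. We claim that (C2) now holds.

Suppose first that there is a free directed triangle. Let $C_1,C_2,C_3$ be the classes of its arcs, and let $\mathcal T$ be the set of all free directed triangles whose arcs have these classes, in some order. Take $\{p,q,r\}\in\mathcal T$ and a free pair $\{p,q'\}$ linked to $\{p,q\}$ at $p$. By Lemma~\ref{triangle}, $q'$ is also in the block of $q$ at $r$, and $\{p,q',r\}$ is free. Hence $\{p,q',r\}\in\mathcal T$. Following chains, we see that every free pair in the class of $\{p,q\}$ forms a member of $\mathcal T$ with the same letter $r$. The heads of these pairs point to $r$, and $r$ points to their tails. So no letter is both a head and a tail of free pairs in the same $C_i$.

Let $v$ be the least letter in a free pair of $C_1\cup C_2\cup C_3$. It lies on a member of $\mathcal T$, so it is the head of a free pair in some $C_i$. By (R1) it is also the tail of one. This contradiction shows that no directed triangle is free.

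Now let $\{x,y,z\}$ be any directed triangle with $z\notin I_{xy}$, and let $B$ be as in Lemma~\ref{triangle}. For $z'\in B$ the triangle $\{x,y,z'\}$ is directed, hence not free, and so $\{x,z'\}$ is not free. Moreover $z'\notin I_x$: either $z'=z$, or $\{x,z'\}$ has a link at $x$. By \eqref{visible}, $x\in I_{z'}$, so this pair has no link at $z'$. The pairs $\{x,z'\}$ with $z'\in B$ thus make up a class without free pairs, and (R2) gives $x\to z$. In the same way $y\to z$, so the triangle is not directed after all.
\end{proof}

If $\dim K[X]/\mathfrak a\le1$, no pair is free and (C2) holds for every tournament. This and Proposition~\ref{repair} prove Theorem~\ref{complexity}(a).

For quadratic $M$ the answer can be read from the graph $G(M)$ of \cite{FGM}, in which distinct letters are adjacent when their product is not in $M$.

\begin{corollary}
Let $\mathfrak a$ be generated by a set $M$ of quadratic monomials. Then $J$ has a finite Gr\"obner basis for some term order if and only if $G(M)$ can be oriented so that $a$ and $b$ are adjacent whenever $a\to x\to b$ and $x^2\notin M$.
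\end{corollary}
\begin{proof}
If $x^2\in M$, then $I_x=[X]$. Otherwise the minimal generators of $I_x$ involving two letters are the products of two nonadjacent neighbours of $x$. So the stated condition is (C1).
\end{proof}

For square-free quadratic $M$, Proposition~\ref{repair} is Ghouila-Houri's theorem \cite{GH} that a graph with a quasi-transitive orientation has a transitive one. We next show that the proposition has no counterpart in degree four.

\begin{proof}[Proof of Theorem~\ref{complexity}(b)]
We reduce from \textsc{not-all-equal-3sat}, with three distinct variables in each clause \cite{Lo,Sc}. Take a letter for each of the two literals of every variable, and three new letters $x,y,z$ for each clause $(\alpha,\beta,\gamma)$. To each letter $u$ attach a set $S_u$ of monomials, closed under taking divisors. For the letters of a clause, put
\begin{align*}
S_x&=\{\gamma,1,y,y^2,\dots\}\cdot\{1,z\},\\
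S_y&=\{1,x,x^2,\dots\}\cdot\{1,z\},\\
S_z&=\{1,x,\alpha\}\cdot\{1,y,\bar\beta\}.
\end{align*}
For a literal $\xi$, let $S_\xi$ consist of $1$, $\bar\xi$, and the clause letters $u$ with $\xi\in S_u$. Let $I$ be the ideal whose complement is $\{u^km\mid u\in X,\ k\ge0,\ m\in S_u\}$.

For $k\ge2$ and $m$ free of $u$, we have $u^km\notin I$ exactly when $m\in S_u$. The minimal monomials of $[X\setminus\{u\}]$ outside $S_u$ are therefore the minimal generators of $I_u$, and they have degree at most $2$. Also, $I$ contains every square-free monomial of degree $4$. So $I$ is generated in degree at most $4$, and its generators can be listed in polynomial time. The largest free sets are the pairs $\{x,y\}$ of the clauses, so the dimension is $2$.

Call a literal $\xi$ true if $\xi\to\bar\xi$. Condition (C1) at $\xi$ says that all letters of $S_\xi$ lie on one side of $\xi$. At clause letters, the only minimal generators involving two letters are $x\alpha,y\bar\beta\in I_z$ and $y\gamma\in I_x$. So the remaining requirements of (C1) are
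\[
x\to z\iff\alpha\text{ is true},\quad
z\to y\iff\beta\text{ is true},\quad
y\to x\iff\gamma\text{ is true}.
\]
Every truth assignment comes from such a tournament. Condition (C2) says just that no clause triangle $\{x,y,z\}$ is directed, that is, that no clause has three literals of equal value.
\end{proof}

\section{Commutative ideals given by binomials}\label{sec:binomial}

For a binomial ideal, finiteness of the basis can force prescribed inequalities between words. We use this to encode the word problem of a group.

An \emph{ordered group} is a group with a total order preserved by multiplication on both sides. Direct products are ordered lexicographically, with the first factor dominant. A \emph{system} over a finite alphabet $Y$ is a finite set of formal inequalities $u<v$, where $u,v\in Y^*$ are nonempty and of equal length. It is \emph{consistent} if some term order on $Y^*$ satisfies it. A \emph{solution} is a morphism $h$ from $Y^*$ to an ordered group such that $h(u)<h(v)$ for each inequality. A system is \emph{quadratic} if its words have length $2$, and a solution of it is \emph{tidy} if, for each inequality $ab<cd$,
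\[
h(cd)\le h(dc)\qquad\text{and}\qquad h(ar)\le h(ra)\quad\text{for } r=b,c,d.
\]

\begin{proposition}\label{encode}
From a quadratic system $\Delta$ one can compute an ideal $\mathfrak a$ of the kind in Theorem~\ref{undecidable} such that:
\begin{itemize}
\item[a)] if $J$ has a finite Gr\"obner basis for some term order, then $\Delta$ is consistent;
\item[b)] if $\Delta$ has a tidy solution, then $J$ has a finite Gr\"obner basis for some term order.
\end{itemize}
\end{proposition}
\begin{proof}
Form $X$ by adding to $Y$ letters $\lambda,\rho,o$, and letters $x_\delta,\ell_\delta$ for each $\delta\in\Delta$. When $\delta$ is understood we write it as $ab<cd$ and drop the subscripts. For each $z\in X$ define disjoint sets $A_z,B_z\subseteq X\setminus\{z\}$ by
\begin{align*}
A_\lambda&=\emptyset, & B_\lambda&=\{\rho\}\cup\{x_\delta\mid\delta\in\Delta\},\\
A_\rho&=\{\lambda\}\cup\{x_\delta\mid\delta\in\Delta\}, & B_\rho&=\emptyset,\\
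A_{x_\delta}&=\{\lambda,o,\ell_\delta\}, & B_{x_\delta}&=\{\rho,a,b,c,d\},
\end{align*}
both sets being empty for all other $z$. Let $Q_z\subseteq K[X]$ be generated by
\begin{itemize}
\item the letters outside $A_z\cup B_z\cup\{z\}$;
\item the cubic monomials free of $z$;
\item the quadratic monomials in $[A_z]\cup[B_z]$, except that for $z=x_\delta$ we replace $o\ell$ by $o\ell-oa$, and $cd$ by $cd-\ell b$.
\end{itemize}
Grading by the degree in the letters other than $z$, one sees that the monomials
\begin{equation}\label{basis}
pz^kq,\qquad p\in A_z\cup\{1\},\quad q\in B_z\cup\{1\},\quad k\ge0,
\end{equation}
form a basis of $K[X]/Q_z$. Put
\[
\mathfrak a=\sum_{z\in X}z^3Q_z .
\]
Its generators have the required form. Since $y^3\in Q_z$ for $y\ne z$, we have $\mathfrak a\subseteq Q_z$ for all $z$, and the zero set of $\mathfrak a$ is the union of the coordinate axes. So the dimension is $1$.

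(a) Suppose that $\In(J)$ is generated by words of length at most $N$, where $N\ge3$. For $p\in A_z\cup B_z$, the monomial $pz^N$ occurs in no member of $Q_z$, hence in no member of $\mathfrak a$. If $\sigma(pz^N)$ were the initial term of some $f\in J$, this monomial would occur in $\pi(f)$. So $\sigma(pz^N)\notin\In(J)$. Lemma~\ref{glue} now shows that, for $p,q\in A_z\cup B_z$,
\begin{equation}\label{force}
p\to z\to q\quad\text{implies}\quad pz^Nq\notin\In(J),\ \text{ and hence }\ pq\notin Q_z.
\end{equation}

Reversing all words preserves $J$ and carries term orders to term orders, so we may assume that $\lambda\to\rho$. Fix $\delta$. Since $x\rho\in Q_\lambda$ and $\lambda x\in Q_\rho$, \eqref{force} gives $\lambda\to x\to\rho$. Since $\lambda p,\,q\rho\in Q_x$ for $p\in A_x$ and $q\in B_x$, it then gives $A_x\subseteq L_x$ and $B_x\subseteq R_x$. By \eqref{force} once more, $ox^Na$ and $\ell x^Nb$ are not in $\In(J)$. But $J$ contains $o\ell x^N-ox^Na$ and $x^Ncd-\ell x^Nb$. Therefore $x^Na<\ell x^N$, and
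\[
x^Nab<\ell x^Nb<x^Ncd .
\]
Thus $ab<cd$, and the restriction of $<$ to $Y^*$ satisfies $\Delta$.

(b) Let $h:Y^*\to\Gamma$ be a tidy solution. Define $h':X^*\to\Gamma\times\mathbb Z$ by $h'(y)=(h(y),0)$ for $y\in Y$ and $h'(\ell_\delta)=(h(a),1)$, sending all other letters to the identity. List the letters as $\lambda$, $o$, the $\ell_\delta$, the $x_\delta$, the letters of $Y$, and $\rho$. Compare words by length, then by $h'$, and then lexicographically. This is a term order.

Let $W$ be the set of \emph{words} of the form \eqref{basis}, with $z\in X$ and $k\ge3$. Reducing modulo each $Q_z$ in turn shows that $W$ is linearly independent modulo $J$. Every word of $W$ is sorted. Indeed, $h'(z)$ is the identity whenever $A_z\cup B_z\ne\emptyset$, tidiness gives $h'(pq)\le h'(qp)$, and our list has $A_z$ before $z$ and $B_z$ after it. Moreover, the values of $h'$ show that $ox^ka$ is smaller than every rearrangement of $o\ell x^k$. As $h(ab)<h(cd)\le h(dc)$, they also show that $\ell x^kb$ is smaller than every rearrangement of $cdx^k$.

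Let $w$ have length $n>2|X|$. Then $\pi(w)=z^km$ for some $z$, with $k\ge3$ and $m$ free of $z$. Either $m\in Q_z$, or $m=pq$ as in \eqref{basis}, or $z=x_\delta$ and $m$ is $o\ell$ or $cd$. In the first case $w\in J$. In the others, $w$ is congruent modulo $J$ to some $w'\in W$ with $w'\le w$. So the words of length $n$ outside $\In(J)$ lie in $W$. Since $J$ is homogeneous and $W$ is independent, they are all the words of length $n$ in $W$, namely
\[
pz^{n-2}q,\qquad z\in X,\quad p\in A_z\cup\{z\},\quad q\in B_z\cup\{z\}.
\]
As $n\ge7$, a word of length $n+1$ is in $W$ as soon as both its factors of length $n$ are. Hence $\In(J)$ is generated in length at most $2|X|+1$.
\end{proof}

Tidiness depends on the signs of some commutators, which we do not know in advance. The next lemma prepares for every possibility.

\begin{lemma}\label{quadratic}
From a system $\Sigma$ one can compute a finite list of quadratic systems with the following properties. If one of them is consistent, so is $\Sigma$. If $\Sigma$ has a solution, one of them has a tidy solution.
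\end{lemma}
\begin{proof}
Let $F$ be the direct product of the free group on the alphabet $Y$ of $\Sigma$ and an infinite cyclic group $\langle\ep\rangle$. We use letters $\lt f$, for finitely many $f\in F$, and put $e=\lt1$. The \emph{direct encoding} of a pair $(f,g)\in F^2$ consists of the two inequalities
\begin{equation}\label{direct}
e\lt{fg\ep^{-3}}<\lt f\lt g<e\lt{fg\ep^3}.
\end{equation}
Its \emph{indirect encoding} consists of the six inequalities
\begin{align*}
ee&<\lt{f\ep^{-1}}\lt{f^{-1}\ep^2}, &
\lt{f\ep}\lt{f^{-1}\ep^{-2}}&<ee,\\
\lt{f^{-1}\ep^2}\lt{fg\ep^{-3}}&<e\lt g, &
e\lt g&<\lt{f^{-1}\ep^{-2}}\lt{fg\ep^3},\\
\lt{f\ep^{-1}}e&<e\lt f, &
e\lt f&<\lt{f\ep}e .
\end{align*}
In a term order these imply \eqref{direct}. The left column gives
\[
ee\lt{fg\ep^{-3}}<\lt{f\ep^{-1}}\lt{f^{-1}\ep^2}\lt{fg\ep^{-3}}
<\lt{f\ep^{-1}}e\lt g<e\lt f\lt g ,
\]
from which we cancel $e$, and the right column gives the other half in the same way.

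For each word $w=y_1\cdots y_k$ of $\Sigma$, consider the pairs
\[
(y_1\cdots y_i\,\ep^{\pm3(i-1)},\ y_{i+1}),\qquad 1\le i<k.
\]
A system on our list is formed by choosing one encoding for each of these pairs and adding, for each inequality $u<v$ of $\Sigma$ with $|u|=|v|=k$,
\begin{equation}\label{compare}
e\lt{u\ep^{3(k-1)}}<e\lt{v\ep^{-3(k-1)}}.
\end{equation}
If a term order satisfies such a system, repeated use of \eqref{direct} gives
\[
e^{k-1}\lt{w\ep^{-3(k-1)}}\le\lt{y_1}\cdots\lt{y_k}\le e^{k-1}\lt{w\ep^{3(k-1)}}.
\]
By \eqref{compare}, the order then satisfies $\Sigma$, with each $y$ renamed $\lt y$.

Conversely, let $h:Y^*\to\Gamma$ solve $\Sigma$. Extend it to a homomorphism $h:F\to\Gamma\times\mathbb Z$ that sends $\ep$ to the positive generator of $\mathbb Z$, and give $\lt f$ the value $h(f)$. Then \eqref{compare} holds because of the first component. Every inequality of either encoding holds, since its right side has the value of its left side times a positive power of $h(\ep)$.

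Choose the direct encoding when $h(fg)\le h(gf)$, and the indirect one otherwise. The only tidiness conditions that do not concern commuting elements are
\begin{align*}
h(f\cdot g)&\le h(g\cdot f), & h(f\cdot fg)&\le h(fg\cdot f) &&\text{(direct)},\\
h(f^{-1}\cdot g)&\le h(g\cdot f^{-1}), & h(f^{-1}\cdot fg)&\le h(fg\cdot f^{-1}) &&\text{(indirect)}.
\end{align*}
Those in the first row are equivalent to $h(fg)\le h(gf)$, and those in the second to $h(gf)\le h(fg)$. So the solution is tidy.
\end{proof}

For term rewriting systems, compatibility with a total monotone well-order is undecidable \cite{Za}. We need inequalities between words, together with solutions in groups, and we construct them directly.

\begin{lemma}\label{wordproblem}
Let $G$ be an ordered group with a finite monoid presentation $\langle Y_0\mid u_i=v_i\rangle$. From $w\in Y_0^*$ one can compute a system $\Sigma_w$ that is inconsistent if $w=1$ in $G$, and has a solution otherwise.
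\end{lemma}
\begin{proof}
Form $Y$ by adding letters $e,p,q,s,t,y,z$ to $Y_0$. Let $E$ be the least symmetric relation containing the pairs $(e^{|v_i|}u_i,\,e^{|u_i|}v_i)$ and the pairs $(ae,ea)$, $a\in Y_0$. The system $\Sigma_w$, in which $c$ ranges over $Y$, is
\begin{gather}
pc<cp\quad(c\ne p),\qquad cq<qc\quad(c\ne q),\qquad sz<zs,\tag{S1}\\
uq<vp\qquad\text{for }(u,v)\in E,\tag{S2}\\
y<z,\qquad ps<tq,\qquad yt<sy,\tag{S3}\\
e^{|w|}z<wy.\tag{S4}
\end{gather}

Suppose that a term order satisfies it. Then $yp^n<zq^n$ for all $n\ge0$. The case $n=0$ is in (S3), and the induction step follows by cancelling $s$ from
\[
yp^{n+1}s<yp^ntq\le ytp^nq<syp^nq<szq^{n+1}<zq^{n+1}s .
\]
Write $u\lesssim v$ if $uq^n\le vp^n$ for some $n\ge0$. This relation is reflexive and preserved by left multiplication. It is preserved by right multiplication because, by (S1),
\[
ucq^n\le uq^nc\le vp^nc\le vcp^n .
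\]
It is transitive: if also $vq^k\le v'p^k$, then $uq^{n+k}\le vp^nq^k\le vq^kp^n\le v'p^{n+k}$. By (S2) it contains $E$, and hence the congruence generated by $E$.

Modulo this congruence, $e$ commutes with $Y_0$, and a relation of $G$ can be applied without change of length whenever enough letters $e$ are present. So if $w=1$ in $G$, then $e^kwy\lesssim e^{k+|w|}y$ for large $k$. For some $n$ we get the contradiction
\[
e^kwyq^n\le e^{k+|w|}yp^n<e^{k+|w|}zq^n<e^kwyq^n .
\]

Now let $w\ne1$. Reversing the order of $G$ if necessary, assume that $w>1$. Let $H$ be the Heisenberg group, that is, $\mathbb Z^3$ with the product
\[
(i,j,k)(i',j',k')=(i+i',\,j+j',\,k+k'+ji').
\]
It is an ordered group under the lexicographic order. We define a solution in $G\times H\times H$. The first component is the natural map on $Y_0$ and is trivial on the other letters. It satisfies (S4) and gives equality in (S1)--(S3). The second is
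\[
p\mapsto(0,0,1),\quad y\mapsto(-1,0,0),\quad s\mapsto(0,-3,0),\quad t\mapsto(0,-3,2),
\]
and is trivial on the other letters. It gives equality in (S1) and satisfies (S2) and (S3); in particular $yt\mapsto(-1,-3,2)$ and $sy\mapsto(-1,-3,3)$. For the third, list $Y$ as $c_1,c_2,\dots$, with $p$ first, $q$ last and $s$ before $z$, and send $c_j$ to $(1,j,0)$. Then $c_ic_j\mapsto(2,i+j,i)$, so (S1) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undecidable}]
Bludov and Glass \cite[Theorem 1]{BG} proved that there is a finitely presented group $G$ that can be ordered on both sides and has unsolvable word problem. The words equal to $1$ in $G$ are recursively enumerable, so the other words are not. Given $w$, apply Lemmas~\ref{wordproblem} and~\ref{quadratic}, and then apply Proposition~\ref{encode} to each system on the list. This computes finitely many ideals of the required kind, and $w\ne1$ if and only if at least one of them is a positive instance of Problem~\ref{some}. An enumeration of the positive instances would therefore enumerate the words different from $1$.
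\end{proof}

The number of letters in this construction grows with $w$. We do not know whether Problem~\ref{some} is undecidable over some fixed alphabet.

\end{document}
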